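\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{assumption}{Assumption}

\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Arg}{Arg}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cl}{\mathscr{E}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\thet}{\vartheta}
\newcommand{\bg}{\overline{\gamma}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Eigenvector expansion of Toeplitz matrices: a short proof]{A short proof of the generalised eigenvector expansion of Toeplitz matrices with absolutely/completely monotone entries}
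\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kwaśnicki and Wszoła found an expansion of the infinite Toeplitz matrix $(a_{k-l})$ in real generalised eigenvectors when $(a_k)$ and $(a_{-k})$ are completely monotone and the spine of the symbol winds around $0$. We give a short, self-contained proof of their theorem in full generality. For rational symbols it amounts to counting zeros and applying Cauchy's theorem. The general case follows by bounded convergence.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}

The subject of this note is the infinite Toeplitz matrix $T = (a_{k-l} : k, l \ge 0)$ of a summable \emph{AM/CM sequence}: a real summable sequence $(a_k : k \in \Z)$ whose halves $(a_k : k \ge 1)$ and $(a_{-k} : k \ge 1)$ are completely monotone. By Hausdorff's theorem, this means that
\begin{equation}
\label{eq:moments}
 a_{\pm k} = \int_{[0,1)} s^{k-1} \mu_\pm(ds) \qquad (k \ge 1)
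\end{equation}
for nonnegative measures $\mu_\pm$ which integrate $(1-s)^{-1}$. We always normalise $a_0$ so that $\sum_k a_k = 0$, and we exclude the zero sequence. The \emph{symbol} $F(z) = -\sum_k a_k z^k$ extends holomorphically from the unit circle to $\C \setminus [0, \infty)$ by the formula
\begin{equation}
\label{eq:symbol}
 F(z) = -a_0 - \int_{[0,1)} \frac{\mu_-(ds)}{z - s} - \int_{[0,1)} \frac{\mu_+(ds)}{z^{-1} - s} .
\end{equation}
Following~\cite{kw}, we define the \emph{spine} and the generalised spectrum by
\[
 \Gamma = \{ z \in \C : \im z > 0, \, F(z) \in \R \} , \qquad \Lambda = F(\Gamma) .
\]
The spine is said to \emph{wind around $0$} if it contains an arc running from $(0, \infty)$ to $(-\infty, 0)$. We only need the consequence that the closure of $\Gamma$ meets $(-\infty, 0)$.

Part~\ref{it:c} of the next result is Theorem~1.1 of Kwaśnicki and Wszoła~\cite{kw}. Parts~\ref{it:a} and~\ref{it:b}, also due to them, describe the objects which appear in it, and we prove these as well.

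\begin{theorem}
\label{thm:main}
Let $(a_k)$ be a nonzero summable AM/CM sequence with sum $0$. Assume that the closure of $\Gamma$ meets $(-\infty, 0)$, as it does when $\Gamma$ winds around $0$.
\begin{enumerate}[label=\rm(\alph*)]
\item\label{it:a} The set $\Lambda$ is bounded, open and contained in $(0, \infty)$. Each $\lambda \in \Lambda$ is the image of exactly one point $\gamma(\lambda) \in \Gamma$, and the function $\gamma$ is real-analytic.
\item\label{it:b} For $\lambda \in \Lambda$, the sequences $v^\pm_\lambda$ of Section~\ref{sec:eig} are well defined, and
\begin{equation}
\label{eq:sine}
\begin{aligned}
 v^+_{\lambda,k} & = |\gamma(\lambda)|^{-k-1} \sin\bigl((k+1) \thet_\lambda + \thet^+_\lambda\bigr) - w^+_{\lambda,k} , \\
 v^-_{\lambda,l} & = |\gamma(\lambda)|^{l+1} \sin\bigl((l+1) \thet_\lambda + \thet^-_\lambda\bigr) - w^-_{\lambda,l} ,
\end{aligned}
\end{equation}
where $\thet^\pm_\lambda \in [0, \pi)$ and the sequences $w^\pm_\lambda$ are completely monotone.
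\item\label{it:c} For all polynomials $P$ and all $k, l \ge 0$,
\begin{equation}
\label{eq:main}
 (P(T))_{k,l} = \frac{2}{\pi} \int_\Lambda P(-\lambda) \, v^+_{\lambda,k} v^-_{\lambda,l} \, \frac{|\gamma'(\lambda)|}{|\gamma(\lambda)|} \, d\lambda .
\end{equation}
\end{enumerate}
\end{theorem}

The proof shows in addition that the integrand in~\eqref{eq:main} is bounded, and that the assumption on the closure of $\Gamma$ is equivalent to the explicit condition
\begin{equation}
\label{eq:criterion}
 \int_{[0,1)} \frac{\mu_-(ds)}{s^2} > a_1 \qquad \text{and} \qquad \int_{[0,1)} \frac{\mu_+(ds)}{s^2} > a_{-1} ,
\end{equation}
where $1/0 = \infty$ and the integrals may be infinite.

\subsection{Generalised eigenvectors and co-eigenvectors}
\label{sec:eig}

The definitions below are those of~\cite[Section~1.2]{kw}. Let $\lambda \in \Lambda$ and $\gamma = \gamma(\lambda)$. With $\Arg$ taking values in $(-\pi, \pi]$ and $F(s + 0i)$ denoting the limit from above, put
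\begin{equation}
\label{eq:factors}
 F^\pm(\lambda; z) = c^\pm_\lambda \exp\biggl( \frac{1}{\pi} \int_0^1 \frac{|\Arg(F(s^{\mp 1} + 0i) - \lambda)|}{s - z^{-1}} \, ds \biggr) .
\end{equation}
The constants $c^\pm_\lambda > 0$ are to be chosen so that
\begin{equation}
\label{eq:product}
 F^+(\lambda; z) F^-(\lambda; z^{-1}) = \frac{|\gamma| (z-1)^2}{(\gamma - z)(\bg - z)} \, (F(z) - \lambda) .
\end{equation}
Then $v^+_{\lambda,k}$ and $v^-_{\lambda,l}$ are the Taylor coefficients at $0$ of
\begin{equation}
\label{eq:gf}
\begin{aligned}
 \hat v^+_\lambda(x) & = \frac{|F^+(\lambda; \gamma)| \im \gamma}{|1 - \gamma|} \, \frac{1 - x}{(\gamma - x)(\bg - x) F^+(\lambda; x)} , \\
 \hat v^-_\lambda(y) & = \frac{|F^-(\lambda; \gamma^{-1})| \im \gamma}{|\gamma| |1 - \gamma|} \, \frac{1 - y}{(\gamma^{-1} - y)(\bg^{-1} - y) F^-(\lambda; y)} ,
\end{aligned}
\end{equation}
and the angles in~\eqref{eq:sine} are
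\[
 \thet_\lambda = \Arg \gamma , \qquad
 \thet^+_\lambda = -\Arg \frac{1 - \gamma}{F^+(\lambda; \gamma)} , \qquad
 \thet^-_\lambda = \Arg \frac{1 - \gamma^{-1}}{F^-(\lambda; \gamma^{-1})} .
\]

\subsection{Discussion}

To our knowledge, the only earlier proof of Theorem~\ref{thm:main} is the original one. It expresses the Wiener--Hopf factors of $F - \lambda$ as integrals along the spine, which may have infinitely many arcs, and then evaluates a principal value integral along the same curve. This rests on the theory of Rogers functions from~\cite{k19,k25}, including rectifiability and Hölder regularity of the spine, and on a case analysis of its shape.

We use no result from~\cite{k19,k25,kw}, and we do not integrate along $\Gamma$. Two observations take the place of that theory.
\begin{itemize}
\item If $F$ is rational, $\im \lambda > 0$ and $|\lambda|$ is large, then the zeros of $F - \lambda$ inside the unit circle are exactly those above the real axis. Zeros cannot cross the real axis while $\im \lambda > 0$. Sorting them by half-planes therefore continues the entries of the resolvent down to real $\lambda$, where their imaginary part comes from a single conjugate pair of zeros.
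\item The resulting density is bounded uniformly in the degree of $F$, as one sees by evaluating $F - \lambda$ at two negative points. Hence no singular part can appear in the limit of rational approximations.
\end{itemize}

The other ingredients are known. Like~\cite{kw}, we start from Krein's formula for the inverse of a Toeplitz matrix (see~\cite[Theorem~1.15]{bs99}) and compute the jump of the resolvent across the real axis. For self-adjoint matrices this is Rosenblum's method~\cite{r65}; see also~\cite{sy20}. Interlacing of zeros and poles is a standard tool for Lévy processes with hyperexponential jumps~\cite{kkp12}, and such processes are commonly used to approximate those with completely monotone jumps~\cite{hk16}. Our normal form~\eqref{eq:normal} is a rewriting of~\eqref{eq:product}; it is akin to the factorisation of generalised Nevanlinna functions~\cite{dlls00,sww11}. The last two steps of Lemma~\ref{lem:normal} are direct versions of calculations in~\cite[Section~6.2]{kw} and~\cite[Proposition~3.18]{k25}. The separate question of when $v^\pm_\lambda$ are true eigenvectors is addressed by Theorem~1.2 of~\cite{kw}, and is not considered here.

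\subsection{Structure of the paper}

Section~\ref{sec:pre} introduces a class of auxiliary functions. In Section~\ref{sec:symbol} we restate the assumption on the spine and the definition of $v^\pm_\lambda$ in a convenient form. Rational symbols are treated in Section~\ref{sec:rational}, and Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. Section~\ref{sec:ex} illustrates condition~\eqref{eq:criterion}.

\section{Preliminaries}
\label{sec:pre}

Apart from basic real and complex analysis, we use two classical facts; see~\cite[Chapters~I and~III]{g81}.
\begin{itemize}
\item (Fatou--Privalov) If $\ph$ is real, bounded and measurable, then for almost every $s \in (0,1)$ the function $z \mapsto \int_0^1 (t - z)^{-1} \ph(t) dt$ has finite nontangential limits at $s$ from above and from below. Their imaginary parts are $\pi \ph(s)$ and $-\pi \ph(s)$, respectively.
\item (Herglotz) Suppose that a function is holomorphic in $\C \setminus [0,1]$, real on $\R \setminus [0,1]$, tends to $1$ at infinity, and has nonnegative imaginary part in the upper half-plane. Then it equals $1 + \int_{[0,1]} (s - z)^{-1} \nu(ds)$ for a finite measure $\nu \ge 0$.
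\end{itemize}

\begin{definition}
Let $\cl$ be the class of functions
\[
 A(x) = \exp\biggl( \int_0^1 \frac{\ph_A(s)}{s - x^{-1}} \, ds \biggr) , \qquad A(0) = 1 ,
\]
where $\ph_A : (0,1) \to [0,1]$ is measurable.
\end{definition}

These functions are holomorphic and zero-free in $\C \setminus [1, \infty)$, and positive on $(-\infty, 1)$. Direct integration gives
\begin{equation}
\label{eq:interval}
 A(x) = \frac{1 - b x}{1 - a x} \qquad \text{if $\ph_A$ is the indicator of $(a, b)$.}
\end{equation}

\begin{lemma}
\label{lem:class}
\begin{enumerate}[label=\rm(\alph*)]
\item\label{it:bound} If $A \in \cl$, then $A(x) \ge 1$ for $x < 0$, and $|A(x)| \le e$ for $|x| \le \tfrac12$.
\item\label{it:compact} Every sequence in $\cl$ has a subsequence which converges pointwise to a member of $\cl$.
\item\label{it:pick} If $A \in \cl$, then $\Arg A(x) \in (-\pi, 0]$ for $\im x > 0$, and for a finite measure $\nu \ge 0$ we have
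\[
 A(x) = 1 - \int_{[0,1]} \frac{x}{1 - s x} \, \nu(ds) .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The kernel $(s - x^{-1})^{-1}$ is positive for $x < 0$ and has modulus at most $1$ for $|x| \le \tfrac12$, which gives~\ref{it:bound}. For~\ref{it:compact}, take a subsequence along which the functions $\ph_A$ converge weakly in $L^2(0,1)$. Finally, if $\im z > 0$, then $A(z^{-1})$ has argument $\int_0^1 \im z \, |s - z|^{-2} \ph_A(s) ds \in [0, \pi)$. So~\ref{it:pick} follows from conjugation symmetry and Herglotz's theorem for $A(z^{-1})$.
\end{proof}

\section{Symbols of AM/CM sequences}
\label{sec:symbol}

\subsection{The winding condition}

By~\eqref{eq:symbol},
\begin{equation}
\label{eq:h}
 \im F(z) = h(z) \im z , \qquad \text{where} \quad h(z) = \int \frac{\mu_-(ds)}{|z - s|^2} - \int \frac{\mu_+(ds)}{|1 - s z|^2} .
\end{equation}
Thus $\Gamma$ is the zero set of $h$ in the upper half-plane. Note that $a_{\pm 1}$ is the total mass of $\mu_\pm$.

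\begin{lemma}
\label{lem:delta}
The closure of $\Gamma$ meets $(-\infty, 0)$ if and only if~\eqref{eq:criterion} holds, and also if and only if for some $\delta \in (0,1)$,
\begin{equation}
\label{eq:delta}
 \int \frac{\mu_-(ds)}{(s + \delta)^2} > \frac{a_1}{(1 - \delta)^2} \qquad \text{and} \qquad \int \frac{\mu_+(ds)}{(s + \delta)^2} > \frac{a_{-1}}{(1 - \delta)^2} .
\end{equation}
Under~\eqref{eq:delta}, for $z \in \C \setminus [0, \infty)$ we have
\begin{equation}
\label{eq:sign}
 h(z) > 0 \quad \text{if } |z| \le \delta , \qquad h(z) < 0 \quad \text{if } |z| \ge \delta^{-1} .
\end{equation}
\end{lemma}

\begin{proof}
If $-r < 0$ lies in the closure of $\Gamma$, then $h(-r) = 0$, that is,
\[
 \int \Bigl( \frac{1 + r}{s + r} \Bigr)^2 \mu_-(ds) = \int \Bigl( \frac{1 + r}{1 + s r} \Bigr)^2 \mu_+(ds) .
\]
In particular, both measures are nonzero. Both integrands lie strictly between $1$ and $s^{-2}$, so~\eqref{eq:criterion} holds. By monotone convergence, \eqref{eq:criterion} implies~\eqref{eq:delta} for small $\delta$.

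Assume~\eqref{eq:delta}. If $|z| \le \delta$, then $|z - s| \le s + \delta$ and $|1 - s z| \ge 1 - \delta$. If $|z| \ge \delta^{-1}$, then $|z - s| \ge (1 - \delta) |z|$ and $|1 - s z| \le (s + \delta) |z|$. This proves~\eqref{eq:sign}. Consequently, for all small $\eps > 0$ the function $h$ vanishes somewhere on the segment from $-\delta^{-1} + i \eps$ to $-\delta/2 + i \eps$, and the closure of $\Gamma$ meets $(-\infty, 0)$.
\end{proof}

\subsection{Normal forms}

\begin{definition}
Let $\lambda \in \R$. A \emph{normal form} of $F - \lambda$ is an identity
\begin{equation}
\label{eq:normal}
 F(z) - \lambda = -\kappa \, \frac{(\gamma - z)(\bg - z)}{z A(z) B(z^{-1})} \qquad (z \in \C \setminus [0, \infty))
\end{equation}
with $\im \gamma > 0$, $\kappa > 0$ and $A, B \in \cl$. The associated \emph{density} is
\begin{equation}
\label{eq:rho}
 \rho(\lambda; x, y) = \frac{\im \gamma}{\kappa} \, \frac{A(x)}{(\gamma - x)(\bg - x)} \, \frac{B(y)}{(1 - \gamma y)(1 - \bg y)} .
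\end{equation}
\end{definition}

We will see that a normal form exists for every $\lambda \in \Lambda$. First we check that it encodes the objects of Section~\ref{sec:eig}.

\begin{lemma}
\label{lem:normal}
Suppose that $F - \lambda$ has a normal form. Then this form is unique, the assertions of Theorem~\ref{thm:main}\ref{it:b} hold for this $\lambda$, and
\begin{equation}
\label{eq:rho:v}
 \rho(\lambda; x, y) = \frac{2}{|\gamma| |F'(\gamma)|} \, \hat v^+_\lambda(x) \hat v^-_\lambda(y) .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1.}
Clearly, $\gamma$ is the only zero of $F - \lambda$ in the upper half-plane. Apply the Fatou--Privalov theorem to the exponents of $B(z^{-1})$ and $A(z)$ in~\eqref{eq:normal}. For almost every $s \in (0,1)$, it shows that $F(s + 0i) - \lambda$ is a positive multiple of $-e^{-i \pi \ph_B(s)}$, and $F(s^{-1} + 0i) - \lambda$ is a positive multiple of $-e^{i \pi \ph_A(s)}$. Hence
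\begin{align*}
 |\Arg(F(s^{-1} + 0i) - \lambda)| & = \pi (1 - \ph_A(s)) , \\
 |\Arg(F(s + 0i) - \lambda)| & = \pi (1 - \ph_B(s)) .
\end{align*}
This determines $A$ and $B$, and then also $\kappa$. By~\eqref{eq:factors} and~\eqref{eq:interval},
\[
 F^+(\lambda; z) = c^+_\lambda \, \frac{1 - z}{A(z)} , \qquad F^-(\lambda; z) = c^-_\lambda \, \frac{1 - z}{B(z)} ,
\]
and~\eqref{eq:product} holds when $c^+_\lambda c^-_\lambda = \kappa |\gamma|$.

\emph{Step 2.}
Formulae~\eqref{eq:gf} now read
\[
 \hat v^+_\lambda(x) = \frac{\im \gamma}{|A(\gamma)|} \, \frac{A(x)}{(\gamma - x)(\bg - x)} , \qquad
 \hat v^-_\lambda(y) = \frac{\im \gamma}{|B(\gamma^{-1})|} \, \frac{B(y)}{(1 - \gamma y)(1 - \bg y)} .
\]
Differentiating~\eqref{eq:normal} at $\gamma$, we get $|\gamma| |F'(\gamma)| = 2 \kappa \im \gamma / |A(\gamma) B(\gamma^{-1})|$, and~\eqref{eq:rho:v} follows.

\emph{Step 3.}
By Lemma~\ref{lem:class}\ref{it:pick}, $\thet^+_\lambda = -\Arg A(\gamma) \in [0, \pi)$. With $\nu$ as in that lemma, partial fractions give
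\[
 \frac{A(x)}{(\gamma - x)(\bg - x)} = \frac{1}{2 i \im \gamma} \biggl( \frac{A(\bg)}{\bg - x} - \frac{A(\gamma)}{\gamma - x} \biggr) - \int_{[0,1]} \frac{s \, \nu(ds)}{|1 - s \gamma|^2 (1 - s x)} .
\]
Expanding in powers of $x$, we obtain the first line of~\eqref{eq:sine}, with the completely monotone sequence
\[
 w^+_{\lambda,k} = \frac{\im \gamma}{|A(\gamma)|} \int_{[0,1]} \frac{s^{k+1}}{|1 - s \gamma|^2} \, \nu(ds) .
\]
Replacing $(A, \gamma)$ by $(B, \bg^{-1})$ turns $\hat v^+_\lambda$ into $\hat v^-_\lambda$ and $\thet^+_\lambda$ into $\thet^-_\lambda$, which gives the second line.
\end{proof}

\section{Rational symbols}
\label{sec:rational}

In this section only, we work under the following restriction.

\begin{assumption}
Each of the measures $\mu_+$ and $\mu_-$ consists of positive atoms at the points $0 = s_0 < s_1 < \ldots < s_{n-1} < 1$, and~\eqref{eq:delta} holds.
\end{assumption}

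\subsection{Zeros}

The function $F$ is rational, with $2n$ simple poles $s_j$ and $s_j^{-1}$, including $0$ and $\infty$. At real points other than poles, $F' = h$. Put
\[
 Q(z) = \prod_{j=1}^{n-1} (1 - s_j z) , \qquad c = \mu_+(\{0\}) \prod_{j=1}^{n-1} s_j > 0 .
\]
For $\lambda \in \C$, the zeros of $F - \lambda$ are the roots of $z^n Q(z) Q(z^{-1}) (F(z) - \lambda)$. This is a polynomial of degree $2n$ with leading coefficient $(-1)^n c$, so its roots depend continuously on $\lambda$. Whichever way we label them as $\xi_1, \ldots, \xi_n, \eta_1, \ldots, \eta_n$, we have
\begin{equation}
\label{eq:fg}
 F(z) - \lambda = f(z) g(z^{-1}) , \qquad
 f(x) = \frac{c \prod_{j=1}^n (\eta_j - x)}{Q(x)} , \qquad
 g(y) = \frac{\prod_{j=1}^n (1 - \xi_j y)}{Q(y)} .
\end{equation}

\begin{lemma}
\label{lem:real}
Let $\lambda \in \Lambda$. Then the zeros of $F - \lambda$ are simple, and they are $\gamma$, $\bg$, $\beta_j$ and $\alpha_j^{-1}$ for $1 \le j \le n-1$, where $\im \gamma > 0$, $\alpha_j, \beta_j \in (s_{j-1}, s_j)$ and $h(\beta_j) > 0 > h(\alpha_j^{-1})$. Moreover, $F - \lambda$ has a normal form, and $0 < \lambda < F(-1)$. If $\gamma$ and the $\beta_j$ are labelled $\xi_1, \ldots, \xi_n$, then
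\begin{equation}
\label{eq:fg:real}
 f(x) = \kappa \, \frac{\bg - x}{A(x)} , \qquad g(y) = \frac{1 - \gamma y}{B(y)} .
\end{equation}
\end{lemma}

\begin{proof}
By~\eqref{eq:symbol}, both $F(z)$ and $F(z^{-1})$ run from $-\infty$ to $\infty$ as $z$ traverses $(s_{j-1}, s_j)$. This gives $2n - 2$ real zeros $\beta_j$ and $\alpha_j^{-1}$. Since $\lambda \in \Lambda$, there is also a non-real pair $\gamma, \bg$. We have found all $2n$ zeros, so they are simple, and each of the intervals contains only one. Therefore $F'(\beta_j) > 0 > F'(\alpha_j^{-1})$. Formula~\eqref{eq:fg:real} holds with
\[
 \kappa = \frac{c}{\alpha_1 \cdots \alpha_{n-1}} , \qquad
 A(x) = \prod_{j=1}^{n-1} \frac{1 - s_j x}{1 - \alpha_j x} , \qquad
 B(y) = \prod_{j=1}^{n-1} \frac{1 - s_j y}{1 - \beta_j y} .
\]
The intervals $(\alpha_j, s_j)$ are disjoint, so $A \in \cl$ by~\eqref{eq:interval}; likewise $B \in \cl$. Thus~\eqref{eq:fg} is a normal form. Evaluating this identity of rational functions at $z = \pm 1$, we find that $0 = F(1) < \lambda < F(-1)$.
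\end{proof}

\begin{lemma}
\label{lem:complex}
Let $\im \lambda > 0$. Then $F - \lambda$ has $n$ zeros $\xi_j$ in the upper half-plane and $n$ zeros $\eta_j$ in the lower half-plane. They satisfy $|\xi_j| < \delta^{-1}$ and $|\eta_j| > \delta$. If $|\lambda|$ is large enough, then $|\xi_j| < 1 < |\eta_j|$.
\end{lemma}

\begin{proof}
Every zero $z$ satisfies $h(z) \im z = \im \lambda > 0$. So $z$ is not real, and $\im z$ has the sign of $h(z)$. The bounds involving $\delta$ follow from~\eqref{eq:sign}. For large $|\lambda|$ there is one zero near each pole. Since $h > 0$ near the poles $s_j$ and $h < 0$ near the poles $s_j^{-1}$ (including $\infty$), the remaining assertions hold for such $\lambda$. By continuity, the number of zeros in either half-plane is the same for all $\lambda$ with $\im \lambda > 0$.
\end{proof}

\subsection{Inversion}

\begin{proposition}
\label{prop:rational}
For every real polynomial $P$ and $x, y \in [-\delta/2, \delta/2]$,
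\begin{equation}
\label{eq:bi}
 \sum_{k, l \ge 0} (P(T))_{k,l} \, x^k y^l = \frac{1}{\pi} \int_\Lambda P(-\lambda) \rho(\lambda; x, y) \, d\lambda .
\end{equation}
\end{proposition}

\begin{proof}
For $\im \lambda > 0$, label the zeros as in Lemma~\ref{lem:complex}, define $f$ and $g$ by~\eqref{eq:fg}, and let
\[
 G(\lambda) = \frac{1}{(1 - x y) f(x) g(y)} .
\]
The two groups of zeros stay in disjoint half-planes, so by the residue theorem the power sums of each group are holomorphic in $\lambda$. Hence so are $f(x)$ and $g(y)$. Since $|\eta_j - x| \ge \delta/2$ and $|1 - \xi_j y| \ge 1/2$, the function $G$ is holomorphic and bounded in the upper half-plane. The rest of the proof has three steps.

\emph{Step 1.}
We identify $G$ for large $|\lambda|$. In this case $f$ and $g$ have no zeros or poles in the closed unit disk. Let $L(f)$ be the lower triangular Toeplitz matrix which represents multiplication of power series by $f$. It is bounded on $\ell^2$, with inverse $L(1/f)$. The $(k,l)$ entry of $L(g)^\top L(f)$ is the coefficient of $z^{k-l}$ in $f(z) g(z^{-1}) = F(z) - \lambda$ on the unit circle. Therefore $-T - \lambda = L(g)^\top L(f)$, and we obtain Krein's formula
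\[
 (-T - \lambda)^{-1} = L(1/f) L(1/g)^\top .
\]
The $j$th columns of $L(1/f)$ and $L(1/g)$ have generating functions $x^j / f(x)$ and $y^j / g(y)$. Summing their products over $j \ge 0$, we get
\begin{equation}
\label{eq:resolvent}
 \sum_{k, l \ge 0} \bigl((-T - \lambda)^{-1}\bigr)_{k,l} \, x^k y^l = G(\lambda) .
\end{equation}

\emph{Step 2.}
Let $\lambda \in \R$. As $\eps \to 0^+$, the zeros of $F - \lambda - i \eps$ converge to those of $F - \lambda$ without changing half-planes. So $G(\lambda + 0i)$ exists, and it is given by the same formula as $G$, with some labelling of the zeros of $F - \lambda$. If $\lambda \notin \Lambda$, all these zeros are real, and $\im G(\lambda + 0i) = 0$.

If $\lambda \in \Lambda$, the signs of $h$ in Lemma~\ref{lem:real} show that the zeros arriving from the upper half-plane are $\gamma$ and the $\beta_j$. Thus~\eqref{eq:fg:real} applies. Since $\im\bigl((\bg - x)(1 - \gamma y)\bigr) = -(1 - x y) \im \gamma$, we obtain
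\[
 \im G(\lambda + 0i) = \frac{A(x) B(y)}{\kappa (1 - x y)} \, \im \frac{1}{(\bg - x)(1 - \gamma y)} = \rho(\lambda; x, y) .
\]

\emph{Step 3.}
For large $R$, Cauchy's formula gives
\[
 P(T) = -\frac{1}{2 \pi i} \oint_{|\lambda| = R} P(-\lambda) (-T - \lambda)^{-1} d\lambda .
\]
Let $C_R$ be the upper half of this circle, oriented from $R$ to $-R$. As $T$, $P$, $x$ and $y$ are real, \eqref{eq:resolvent} shows that the left-hand side of~\eqref{eq:bi} equals
\[
 -\frac{1}{\pi} \im \int_{C_R} P(-\lambda) G(\lambda) \, d\lambda = \frac{1}{\pi} \int_{-R}^R P(-\lambda) \im G(\lambda + 0i) \, d\lambda .
\]
Here we used Cauchy's theorem in the region $|\lambda| < R$, $\im \lambda > \eps$, and bounded convergence as $\eps \to 0^+$. Step~2 now yields~\eqref{eq:bi}.
\end{proof}

\section{Generalised eigenvector expansion}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:delta}, we may fix $\delta$ so that~\eqref{eq:delta} holds. By~\eqref{eq:sign}, $F$ is not constant. We proceed in five steps.

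\emph{Step 1: approximation.}
Let $\mu_\pm^{(n)}$ be the measure with an atom of mass
\[
 \mu_\pm\bigl([\tfrac{j}{n}, \tfrac{j+1}{n})\bigr) + n^{-3}
\]
at $j/n$ for $j = 0, \ldots, n-1$. Define $a^{(n)}_k$ by~\eqref{eq:moments} and $\sum_k a^{(n)}_k = 0$, and mark the corresponding objects with the subscript $n$. By dominated convergence,
\[
 \sum_{k \ge 1} |a^{(n)}_{\pm k} - a_{\pm k}| \le \int \biggl( \frac{1}{1 - s} - \frac{1}{1 - \lfloor n s \rfloor / n} \biggr) \mu_\pm(ds) + \frac{1}{n} \to 0 ,
\]
so $T_n \to T$ in operator norm on $\ell^2$. Also, $\mu_\pm^{(n)} \to \mu_\pm$ weakly on $[0,1]$. Hence $F_n \to F$ locally uniformly in $\C \setminus [0, \infty)$, and for large $n$ the measures $\mu_\pm^{(n)}$ satisfy~\eqref{eq:delta} with the same $\delta$. We consider only such $n$, so that Section~\ref{sec:rational} applies to $F_n$. In particular, the sets $\Lambda_n \subseteq (0, F_n(-1))$ lie in a fixed bounded interval. By~\eqref{eq:sign},
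\begin{equation}
\label{eq:annulus}
 \delta < |\gamma_n(\lambda)| < \delta^{-1} \qquad (\lambda \in \Lambda_n) .
\end{equation}

\emph{Step 2: the spine.}
For real $\lambda$, each $F_n - \lambda$ has at most one zero in the upper half-plane, counted with multiplicity. By Hurwitz's theorem, the same holds for $F - \lambda$. Thus for $\lambda \in \Lambda$ the zero $\gamma(\lambda)$ is unique and simple; furthermore, $\lambda \in \Lambda_n$ for large $n$, and $\gamma_n(\lambda) \to \gamma(\lambda)$. It follows that $\Lambda \subseteq [0, F(-1)]$. By the inverse function theorem, $\Lambda$ is open, $\gamma$ is real-analytic, and $\gamma'(\lambda) = 1 / F'(\gamma(\lambda))$. This proves~\ref{it:a}.

If $\lambda \notin \Lambda$ belongs to infinitely many $\Lambda_n$, then the bounded sequence $\gamma_n(\lambda)$ has no limit point in the open upper half-plane, and so $\im \gamma_n(\lambda) \to 0$.

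\emph{Step 3: a uniform bound.}
Let $\lambda \in \Lambda_n$ and $t > 0$. The normal form of $F_n - \lambda$ at $z = -t$, together with Lemma~\ref{lem:class}\ref{it:bound} and~\eqref{eq:annulus}, gives
\[
 0 < F_n(-t) - \lambda \le \kappa_n(\lambda) \, \frac{(t + \delta^{-1})^2}{t} .
\]
Fix $t_1, t_2 > 0$ with $F(-t_1) \ne F(-t_2)$. Subtracting, we find that
\[
 |F_n(-t_1) - F_n(-t_2)| \le \kappa_n(\lambda) \max_{j = 1, 2} \frac{(t_j + \delta^{-1})^2}{t_j} .
\]
The left-hand side has a positive limit. So there is $\kappa_* > 0$ such that $\kappa_n(\lambda) \ge \kappa_*$ for all large $n$ and all $\lambda \in \Lambda_n$. By~\eqref{eq:rho}, \eqref{eq:annulus} and Lemma~\ref{lem:class}\ref{it:bound},
\begin{equation}
\label{eq:bound}
 |\rho_n(\lambda; x, y)| \le \frac{16 e^2}{\kappa_* \delta^2} \, \im \gamma_n(\lambda) \le \frac{16 e^2}{\kappa_* \delta^3} =: M
\end{equation}
for all complex $x, y$ with $|x|, |y| \le \delta/2$.

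\emph{Step 4: convergence of densities.}
Fix $\lambda \in \Lambda$. By Lemma~\ref{lem:class}\ref{it:compact}, every subsequence has a further subsequence along which the functions $A_n, B_n$ in the normal form of $F_n - \lambda$ converge pointwise to some $A, B \in \cl$. Setting $z = -1$ in~\eqref{eq:normal}, we see that $\kappa_n(\lambda)$ then converges to a finite limit $\kappa \ge \kappa_*$. In the limit we get a normal form of $F - \lambda$, and so Lemma~\ref{lem:normal} proves~\ref{it:b}.

Since the normal form is unique, $\rho_n(\lambda; x, y) \to \rho(\lambda; x, y)$ along the full sequence when $|x|, |y| \le \delta/2$. Extend $\rho_n$ and $\rho$ by zero to $\lambda$ outside $\Lambda_n$ and $\Lambda$, respectively. By~\eqref{eq:bound} and the last sentence of Step~2, the convergence then holds for every $\lambda \in \R$.

\emph{Step 5: conclusion.}
By linearity, we may take $P$ real. Apply Proposition~\ref{prop:rational} to $T_n$ and let $n \to \infty$. On the left we use $P(T_n) \to P(T)$, and on the right bounded convergence on a bounded interval. This shows that~\eqref{eq:bi} holds for $T$.

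By~\eqref{eq:rho:v}, for $\lambda \in \Lambda$ the coefficient of $x^k y^l$ in $\rho(\lambda; x, y)$ is
\[
 2 \, v^+_{\lambda,k} v^-_{\lambda,l} \, \frac{|\gamma'(\lambda)|}{|\gamma(\lambda)|} .
\]
By~\eqref{eq:bound} and Cauchy's estimates, its modulus is at most $M (2/\delta)^{k+l}$. For $x, y \in (-\delta/2, \delta/2)$ we may therefore integrate term by term in~\eqref{eq:bi}. Comparing coefficients, we obtain~\eqref{eq:main}.
\end{proof}

\section{Examples}
\label{sec:ex}

Condition~\eqref{eq:criterion} can be checked without finding the spine. We do this for two families from~\cite[Section~7]{kw}.

\subsection{Geometric sequences}

Let $a_k = p (1 - \alpha) \alpha^{k-1}$ and $a_{-k} = q (1 - \beta) \beta^{k-1}$ for $k \ge 1$, where $p, q > 0$ and $\alpha, \beta \in [0,1)$. Each of $\mu_\pm$ is a single atom, and~\eqref{eq:criterion} becomes
\[
 (1 - \beta) q > \beta^2 (1 - \alpha) p \qquad \text{and} \qquad (1 - \alpha) p > \alpha^2 (1 - \beta) q .
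\]
These are the inequalities obtained in~\cite{kw} from the equation of $\Gamma$.

\subsection{Fisher--Hartwig symbols}

Let $F(z) = (1 - z)^\alpha (1 - z^{-1})^\beta$ with $\alpha, \beta \in (0,1)$. By Stieltjes inversion in~\eqref{eq:symbol}, the densities of $\mu_+$ and $\mu_-$ on $(0,1)$ are
\[
 \frac{\sin(\pi \alpha)}{\pi} \, s^{-\alpha} (1 - s)^{\alpha + \beta} \qquad \text{and} \qquad \frac{\sin(\pi \beta)}{\pi} \, s^{-\beta} (1 - s)^{\alpha + \beta} .
\]
Both integrals in~\eqref{eq:criterion} are infinite, so Theorem~\ref{thm:main} applies for all such $\alpha$ and $\beta$.

\begin{thebibliography}{99}

\bibitem{bs99}
A.~Böttcher, B.~Silbermann,
\emph{Introduction to Large Truncated Toeplitz Matrices}.
Springer, New York, 1999.

\bibitem{dlls00}
A.~Dijksma, H.~Langer, A.~Luger, Yu.~Shondin,
\emph{A factorization result for generalized Nevanlinna functions of the class $N_\kappa$}.
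Integral Equations Operator Theory 36 (2000): 121--125.

\bibitem{g81}
J.~B.~Garnett,
\emph{Bounded Analytic Functions}.
Academic Press, New York, 1981.

\bibitem{hk16}
D.~Hackmann, A.~Kuznetsov,
\emph{Approximating Lévy processes with completely monotone jumps}.
Ann. Appl. Probab. 26 (2016): 328--359.

\bibitem{kkp12}
A.~Kuznetsov, A.~E.~Kyprianou, J.~C.~Pardo,
\emph{Meromorphic Lévy processes and their fluctuation identities}.
Ann. Appl. Probab. 22 (2012): 1101--1135.

\bibitem{k19}
M.~Kwaśnicki,
\emph{Fluctuation theory for Lévy processes with completely monotone jumps}.
Electron. J. Probab. 24 (2019). arXiv:1811.06617.

\bibitem{k25}
M.~Kwaśnicki,
\emph{Suprema of Lévy processes with completely monotone jumps: spectral-theoretic approach}.
J. Spectr. Theory 15 (2025): 13--122.

\bibitem{kw}
M.~Kwaśnicki, J.~Wszoła,
\emph{Generalised eigenvector expansion of infinite Toeplitz matrices with absolutely/completely monotone entries}.
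Preprint, 2026. arXiv:2606.01986.

\bibitem{r65}
M.~Rosenblum,
\emph{A concrete spectral theory for self-adjoint Toeplitz operators}.
Amer. J. Math. 87 (1965): 709--718.

\bibitem{sww11}
H.~de~Snoo, H.~Winkler, M.~Wojtylak,
\emph{Zeros of nonpositive type of generalized Nevanlinna functions with one negative square}.
J. Math. Anal. Appl. 382 (2011). arXiv:1011.2081.

\bibitem{sy20}
A.~V.~Sobolev, D.~Yafaev,
\emph{On spectral analysis of self-adjoint Toeplitz operators}.
J. Operator Theory 84 (2020): 453--485.

\end{thebibliography}

\end{document}
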